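\documentclass[onecolumn,twoside]{IEEEtran}

\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\bp}{\mathbf p}
\newcommand{\bs}{\mathbf s}
\newcommand{\CR}{\mathbf{CR}}
\newcommand{\av}{\mathrm{avg}}
\newcommand{\mx}{\mathrm{max}}
\newcommand{\Phico}{\Phi_{\mathrm{co}}}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Competitive Channel Capacity: A Short Proof and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider rateless coding over an unknown member of a finite family of memoryless channels. Langberg and Sabag gave a single-letter formula for the best competitive ratio between such a code and one that knows the channel. Their theorem is false as printed. They average the expected decoding time over the messages, and under this criterion an explicit zero-error code exceeds their formula. We prove that the formula is exact when the expected decoding time is that of the worst message, and also when decoding must meet a deadline with high probability. For the criterion as printed, we prove that the answer is the same optimization taken over a convex hull. One short argument gives all three results. Its converse groups codewords by their letter counts, applies Chebyshev's inequality in each group, and then averages the input distributions in a single pass. The optimality of the greedy decoding order follows with no further work.
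\end{abstract}

\section{Introduction}
A transmitter often knows only that its channel belongs to some family $\{W_s\}_{s\in\cS}$. The classical model for this situation is the compound channel \cite{BBT,CK}, where one rate must be supported by every member of the family. Rateless codes, e.g., \cite{Luby}, relax this requirement. The number of message bits is fixed, and the receiver listens until it is ready to decode, so a better channel gives a shorter transmission.

Langberg and Sabag \cite{LS} evaluate rateless codes by \emph{competitive analysis}. In each state they divide the least expected decoding time of a code that knows the state by the expected decoding time of the given code. The smallest of these quotients is the competitive ratio of the code. Their main theorem expresses the optimal ratio as an optimization over $|\cS|$ input distributions and an order in which the states decode. The purpose of this work is to prove that expression by a simple argument, and to determine the criteria under which it holds.

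\subsection{Our results and related work}
Theorem~1 of \cite{LS} cannot be proved as it stands, because it is false under the definitions given there.\footnote{All references to \cite{LS} are to the arXiv version of June 2023. We have not compared it with the journal version.} The decoding time in \cite{LS} is averaged over the message as well as the noise (this is also explicit in \cite{LSavc}). An encoder can therefore favor one channel on half of the messages and another channel on the other half. Section~\ref{sec:examples} gives a code of this kind with ratio about $0.666$, for a family on which the formula is about $0.625$.

Theorem~\ref{th:main} repairs the statement in two ways. Part~(a) keeps the formula and measures the expected decoding time of the worst message. Part~(b) keeps the criterion of \cite{LS} and takes a convex hull in the formula. Both parts hold for every finite family of channels with positive capacities. They assume that the permitted error decays subexponentially. Some such assumption is implicit in \cite{LS}, and Section~\ref{sec:examples} shows that it cannot simply be dropped. Appendix~\ref{app:variants} treats deadlines and regret.

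The simplification is in the converse. The argument in \cite{LS} uses a Fano inequality at the expected decoding time, two layers of averaged input distributions, and an induction that carries two hypotheses and two sequences of error terms. A separate exchange argument then gives the greedy order. We replace all of this by two independent lemmas. The first shows that almost every codeword, taken by itself, must supply nearly $k$ bits of mutual information by its expected decoding time. The second is deterministic and has no error terms. It produces the recursion of \cite{LS} and the greedy order together. We use only the concavity of mutual information and the inequalities of Markov, Chebyshev and Hoeffding.

\subsubsection{Related work}
Apart from \cite{LS}, the closest work is the \emph{static broadcasting} problem of Shulman and Feder \cite{SF,Shulman}, for which we rely on the accounts in \cite{LS,LE}. There, receivers that know their channels decode a common message at fixed deadlines. The accumulated-information condition of Definition~\ref{def:feasible}, codes with a time-varying input distribution, and the bilingual speaker example all come from that work. So does the observation that the set of achievable deadlines need not be convex. Averaging input distributions over a phase appears both there and in \cite{LS}.

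Our achievability proof is essentially that of \cite{LS}, which uses threshold decoding \cite{Shannon}. We add expurgation and let the input distributions depend on the message. Lemma~\ref{lem:strong} adapts the classical strong converse for constant-composition codes \cite{Wolfowitz,CK}. Randomizing between strategies to lower an expected decoding time is familiar from variable-length coding \cite{PPV}. Our contributions are the counterexample, the corrected statements, the message-by-message use of the strong converse, and the choice of averaging intervals in Lemma~\ref{lem:average}.

\section{Model: Rateless codes and the competitive ratio}
\label{sec:model}
The sets $\cX,\cY,\cS$ are finite, $n=|\cS|$, and each $W_s$ is a memoryless channel from $\cX$ to $\cY$. We write $I_s(p)$ for the mutual information in bits across $W_s$ with input distribution $p$. We assume that $C_s=\max_pI_s(p)>0$ for every $s$, since otherwise reliable communication is impossible. Equivalently, $I_s$ is positive at the uniform distribution. Inequalities between vectors are coordinatewise.

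\subsection{Code}
Let $\cM=[1:2^k]$. A rateless code assigns a word $x(m)\in\cX^\infty$ to each $m\in\cM$. Its decoder consists of a stopping time $\tau\ge1$ of the output sequence and an estimate $\widehat M$ computed from $Y^\tau$. Neither side knows the state, and there is no feedback. Let $P_{m,s}$ and $\E_{m,s}$ refer to sending $m$ over $W_s$. The error probability is
\[
P_e=\max_s\,2^{-k}\sum_mP_{m,s}(\widehat M\ne m),
\]
where a failure to stop counts as an error. We consider two measures of decoding time:
\[
\tau^{\av}_s=2^{-k}\sum_m\E_{m,s}[\tau],\qquad \tau_s^{\mx}=\max_m\E_{m,s}[\tau].
\]
The first is the one used in \cite{LS}. Below, $\bullet$ stands for either $\av$ or $\mx$.

\begin{definition}
Let $\tau_s^{\bullet*}(k,\epsilon)$ be the infimum of $\tau_s^\bullet$ over codes with error at most $\epsilon$ on the single channel $W_s$. The competitive ratio is
\[
\CR^\bullet(k,\epsilon)=\sup_{\text{codes with }P_e\le\epsilon}\ \min_{s\in\cS}\ \frac{\tau_s^{\bullet*}(k,\epsilon)}{\tau_s^\bullet}.
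\]
A positive sequence $\epsilon_k\to0$ is \emph{admissible} if $\log(1/\epsilon_k)=o(k)$.
\end{definition}

\section{Main results}
\label{sec:main}
We first recall the expression of \cite{LS} and then state when it equals the competitive capacity.

\subsection{The single-letter expression}
Let $\bp=(p_1,\dots,p_n)$ be input distributions and let $\bs=(s_1,\dots,s_n)$ be an ordering of $\cS$. Define
\begin{align}\label{eq:rec}
\Delta_i=\frac{\{1-\sum_{j<i}\Delta_jI_{s_i}(p_j)\}_+}{I_{s_i}(p_i)},\qquad T_i=\Delta_1+\dots+\Delta_i,\qquad T_0=0.
\end{align}
We read $0/0$ as $0$, and discard pairs $(\bp,\bs)$ with an infinite increment, whose ratio would be zero. The distribution $p_i$ is thus used until state $s_i$ has collected one unit of information:
\begin{align}\label{eq:unit}
\sum_{j\le i}\Delta_jI_{s_i}(p_j)\ge1\qquad\text{for all }i.
\end{align}
The order $\bs$ is \emph{greedy} for $\bp$ if each $s_i$ minimizes the quotient in \eqref{eq:rec} among the states not yet listed.

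Let $t(\bp,\bs)\in(0,\infty)^{\cS}$ be the vector whose coordinate $s_i$ is $T_i$, and let $\cT$ be the set of all these vectors. Put
\[
g(t)=\min_{s\in\cS}\frac1{C_st_s},\qquad
\Phi=\max_{t\in\cT}g(t)=\max_{\bp,\bs}\min_{i}\frac{1/C_{s_i}}{T_i},\qquad
\Phico=\max_{t\in\conv\cT}g(t).
\]
Appendix~\ref{app:max} verifies that the maxima are attained. The quantity $\Phi$ is the formula in \cite[Theorem~1]{LS}. By Carath\'eodory's theorem, $\Phico$ is an optimization over mixtures of at most $n+1$ pairs $(\bp,\bs)$, so it too is single-letter.

\subsection{The competitive capacity}
\begin{theorem}[Competitive capacity]\label{th:main}
For every admissible sequence $\epsilon_k$,
\[
\text{(a)}\quad\lim_{k\to\infty}\CR^{\mx}(k,\epsilon_k)=\Phi,
\qquad\qquad
\text{(b)}\quad\lim_{k\to\infty}\CR^{\av}(k,\epsilon_k)=\Phico.
\]
\end{theorem}

\begin{corollary}[Greedy order]\label{cor:greedy}
The maximum defining $\Phi$ is attained by a pair $(\bp,\bs)$ in which $\bs$ is greedy for $\bp$.
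\end{corollary}

Since $\Phico\ge\Phi$, the achievability half of \cite[Theorem~1]{LS} is correct as printed.

Call $g(\tau^\bullet/k)=\min_sk/(C_s\tau_s^\bullet)$ the \emph{score} of a code, and let $V^\bullet(k,\epsilon)$ be the supremum of the score over codes with $P_e\le\epsilon$. It suffices to prove that
\begin{align}\label{eq:V}
V^{\mx}(k,\epsilon_k)\to\Phi,\qquad V^{\av}(k,\epsilon_k)\to\Phico .
\end{align}
Indeed, a family consisting of one channel has $\Phi=\Phico=1$, and \eqref{eq:V} for that family says that $\tau_s^{\bullet*}(k,\epsilon_k)=(1+o(1))k/C_s$. Hence $\CR^\bullet=(1+o(1))V^\bullet$. Sections~\ref{sec:ach} and~\ref{sec:con} prove \eqref{eq:V}.

\section{Examples}
\label{sec:examples}
The two examples show why Theorem~\ref{th:main} differs from the statement in \cite{LS}. They are not used in its proof.

\smallskip\noindent
{\bf $\bullet$ A bilingual speaker who exceeds $\Phi$:}
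Let $\cS=\{1,2\}$, $\cX=\{1,2\}\times[1:256]$ and $\cY=\cX\cup\{?\}$. An input is a language together with a byte. Channel $W_s$ outputs its input if the language is $s$, and outputs $?$ otherwise. Both capacities equal $C=\log257$.

If $p$ gives language $s$ probability $\alpha$, then $I_s(p)\le1+8\alpha$. Hence $I_1(p)+I_2(p)\le10$. Adding the two inequalities in \eqref{eq:unit} gives $2\le10\,T_2$. The uniform distribution gives $T_1=T_2=1/5$, so
\[
\Phi=5/C\approx0.625 .
\]

Now let $k=8\ell+1$, and view the message as a language $\sigma$ followed by $\ell$ bytes. Send the bytes in language $\sigma$, and then send them again in the other language. The decoder stops once it has seen $\ell$ unerased symbols. These reveal the bytes and the state $s$. The stopping time is $\ell$ if $\sigma=s$ and $2\ell$ otherwise, so it reveals $\sigma$. The code has no errors, and $\tau_s^{\av}=3\ell/2$ in both states. For any $\epsilon_k\to0$, a clairvoyant code needs expected time at least $(1-o(1))k/C$ (see \cite{PPV}, or Theorem~\ref{th:con} with $n=1$). Therefore
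\[
\limsup_{k\to\infty}\CR^{\av}(k,\epsilon_k)\ge\frac{16}{3C}\approx0.666>\Phi ,
\]
which contradicts \cite[Theorem~1]{LS}.

The step that fails is \cite[Lemma~2]{LS}. For this code, with $\ell$ even, that lemma asserts $H(M|Y^{3\ell/2})\le1$. In fact $\ell/2$ bytes are still unseen at that time with probability $1/2$, so the entropy is $2\ell$. The proof of the lemma writes the error probability as $\sum_t\Pr(\tau=t)\Pr(M\ne\widehat M_t)$, which omits the conditioning on $\tau=t$.

\smallskip\noindent
{\bf $\bullet$ A family that calls for admissible errors:}
The definition in \cite{LS} allows every sequence $\epsilon_k\to0$, including $\epsilon_k=0$. Let $\cS=\{1,2\}$, and let an input consist of a language and two bits. The first bit is received without noise. The second passes through a binary symmetric channel with crossover probability $0.1$ if the language is $s$, and is replaced by a fair coin otherwise. The language is not output. Let $\gamma>0$ be the capacity of this binary symmetric channel.

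Here $C_s=1+\gamma$ and $I_1(p)+I_2(p)\le2+\gamma$. As before, every $t\in\cT$ has
\[
t_1+t_2\ge\frac1{1+\gamma}+\frac2{2+\gamma}>\frac2{1+\gamma},
\]
and hence $\Phi\le\Phico<1$. On the other hand, the second output bit never excludes a message. A zero-error decoder must therefore wait until the noiseless bits determine the message. The shortest determining prefixes form a prefix-free code, so their average length is at least $k$. Uncoded transmission takes time $k$ in both states, and thus $\CR^\bullet(k,0)=1$.

The difficulty lies only in the baseline, which is no longer close to $k/C_s$. If the baseline is defined to be $k/C_s$, our converse holds for every sequence $\epsilon_k\to0$.

\section{Proof of Theorem~\ref{th:main}: Achievability}
\label{sec:ach}
We show that each message may be given its own vector of decoding times from a fixed finite list.

\begin{theorem}\label{th:ach}
Let $t^1,\dots,t^r\in\cT$ and $\delta>0$, and put $N_s^\nu=\lceil(1+2\delta)kt_s^\nu\rceil$. There is $c>0$ such that, for all large $k$ and every map $\nu:\cM\to[1:r]$, some code has $\tau\le\max_{s,\nu}N_s^\nu$ and
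\[
P_{m,s}\big(\widehat M=m,\ \tau\le N_s^{\nu(m)}\big)\ge1-2^{-ck}\qquad\text{for all }m,s.
\]
\end{theorem}

For large $k$ this code has $P_e\le\epsilon_k$, by admissibility, and $\E_{m,s}[\tau]\le(1+3\delta)kt_s^{\nu(m)}$. Taking $r=1$ and letting $\delta\to0$ gives $\liminf V^{\mx}\ge\Phi$. Given a convex combination $\sum_\nu\lambda_\nu t^\nu$, assign the index $\nu$ to a fraction $\lambda_\nu+o(1)$ of the messages. This gives $\liminf V^{\av}\ge\Phico$.

\begin{IEEEproof}[Proof of Theorem~\ref{th:ach}]
Let $L=(1+2\delta)k$.

\textbf{Encoding:} For each $\nu$, write $t^\nu=t(\bp,\bs)$. Let $\pi_i^\nu=p_j$ for $LT_{j-1}<i\le LT_j$, and let $\pi_i^\nu=p_n$ for $i>LT_n$. Draw $2^{k+1}$ words of \emph{class} $\nu$, with letter $i$ distributed as $\pi_i^\nu$. All letters of all words are independent.

\textbf{Decoding:} For every word $x$, of class $\nu$ say, and every state $s$, the decoder performs one test at time $N_s^\nu$. The word passes if
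\[
\Lambda_s(x,Y)=\prod_{i\le N_s^\nu}\frac{W_s(Y_i|x_i)}{(\pi_i^\nu W_s)(Y_i)}\ \ge\ 2^{(1+\delta)k},
\]
where $\pi W_s$ is the output distribution for input $\pi$, and $0/0=0$. The decoder stops at the first passed test and outputs the word that passed, breaking ties arbitrarily. If no test is passed, it stops after the last one.

\textbf{Analysis:} Suppose that a word of class $\nu$ is sent over $W_s$. Call it a \emph{failure} if this word does not pass its test for $s$, or if another word passes any test. Without a failure, decoding is correct by time $N_s^\nu$.

For the transmitted word, $\log\Lambda_s$ is a sum of $O(k)$ independent terms with values in a fixed finite set. Phase $j$ contains at least $L\Delta_j-1$ letters, so by \eqref{eq:unit} the mean of the sum is at least $L-n\log|\cX|$. By Hoeffding's inequality, the test is passed with probability $1-2^{-\Omega(k)}$.

Any other word is independent of $Y$. For any state $s'$ and any value of $Y$, its statistic $\Lambda_{s'}$ is a product of independent factors of mean at most $1$. By Markov's inequality and a union bound, some other word passes a test with probability at most $nr2^{k+1}2^{-(1+\delta)k}$.

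Hence there is a codebook in which the failure probability, summed over $s$ and averaged over the $r2^{k+1}$ words, is at most $\eta=2^{-\Omega(k)}$. At most $2^k$ words have this sum above $2r\eta$, so every class contains at least $2^k$ other words. Give each message $m$ a separate one of these from class $\nu(m)$, and delete all unused words. Deletion creates no new failures.
\end{IEEEproof}

\section{Proof of Theorem~\ref{th:main}: Converse}
\label{sec:con}

\begin{theorem}\label{th:con}
Let $\delta\in(0,1/5)$, $B<\infty$ and $\epsilon_k\to0$. For all large $k$, every code with $P_e\le\epsilon_k$ and $\max_s\tau_s^{\av}\le Bk$ satisfies
\[
\tau^{\mx}\ge(1-5\delta)k\,t,\qquad \tau^{\av}\ge(1-5\delta)k\,t'
\]
for some $t\in\cT$ and $t'\in\conv\cT$.
\end{theorem}

The two scores of such a code are at most $\Phi/(1-5\delta)$ and $\Phico/(1-5\delta)$, respectively. A code with $\max_s\tau_s^{\av}>Bk$ has both scores at most $1/(B\min_sC_s)$, which is below $\Phi$ for large $B$. Letting $\delta\to0$ completes the proof of \eqref{eq:V}, and hence of Theorem~\ref{th:main}.

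The proof of Theorem~\ref{th:con} passes through the following notion.

\begin{definition}\label{def:feasible}
A vector $t\in(0,\infty)^{\cS}$ is \emph{feasible} if there is a step function $\pi$ on $(0,\infty)$, with finitely many steps and with input distributions as values, such that
\[
\int_0^{t_s}I_s(\pi(u))\,du\ge1\qquad\text{for all }s\in\cS.
\]
\end{definition}

\begin{lemma}[Most messages have feasible decoding times]\label{lem:strong}
Let $\delta\in(0,1)$, and let $k$ be large in terms of $\delta$ and the channel family. Consider any code, a set $\cG\subseteq\cM$, and positive integers $N_s(m)\le k^{3/2}$ such that
\begin{align}\label{eq:timely}
P_{m,s}\big(\widehat M=m,\ \tau\le N_s(m)\big)\ge\delta\qquad\text{for all }m\in\cG,\ s\in\cS.
\end{align}
Then the vector $N(m)/((1-\delta)k)$ is feasible for all but at most $\delta2^k$ messages $m\in\cG$.
\end{lemma}

\begin{lemma}[One-pass averaging]\label{lem:average}
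Every feasible vector $t$ satisfies $t\ge t(\bp,\bs)$ for some $\bp$ and some order $\bs$ that is greedy for $\bp$.
\end{lemma}

Every vector of $\cT$ is feasible by \eqref{eq:unit}. Applying Lemma~\ref{lem:average} to a maximizer of $g$ on $\cT$ therefore proves Corollary~\ref{cor:greedy}.

\begin{IEEEproof}[Proof of Theorem~\ref{th:con}]
Put $a_s(m)=\E_{m,s}[\tau]$ and $N_s(m)=\lfloor a_s(m)/(1-2\delta)\rfloor$. Let $\cG$ be the set of messages with $P_{m,s}(\widehat M\ne m)\le\delta$ and $N_s(m)\le k^{3/2}$ for every $s$. By Markov's inequality over the messages, the fraction outside $\cG$ is at most
\[
\frac{n\epsilon_k}{\delta}+\frac{nB}{(1-2\delta)\sqrt k}\le\delta
\]
for large $k$. Markov's inequality over the noise gives $P_{m,s}(\tau\le N_s(m))\ge2\delta$, so \eqref{eq:timely} holds on $\cG$. By the two lemmas, at least $(1-2\delta)2^k$ messages $m$ have a vector $t(m)\in\cT$ with
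\begin{align}\label{eq:key}
a(m)\ge(1-2\delta)N(m)\ge(1-3\delta)k\,t(m).
\end{align}
Any one of these messages gives the bound on $\tau^{\mx}$. Summing \eqref{eq:key} over all of them gives $\tau^{\av}\ge(1-2\delta)(1-3\delta)k\,t'$, where $t'$ is the average of the vectors $t(m)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:strong}]
The \emph{profile} of $m\in\cG$ records, for every state $s$, how often each letter occurs among the first $N_s(m)$ letters of $x(m)$. There are at most $(k^{3/2}+1)^{n|\cX|}$ profiles.

Fix a profile. It determines the numbers $N_s$, which cut $[1:\max_sN_s]$ into at most $n$ intervals. It also determines the empirical distribution of the codeword on each interval. Let $\pi_i$ be this distribution for the interval containing $i$, let $\pi_i$ be uniform for $i>\max_sN_s$, and put
\[
F_s=\sum_{i\le N_s}I_s(\pi_i).
\]
If $F_s\ge(1-\delta)k$ for all $s$, the step function $u\mapsto\pi_{\lceil(1-\delta)ku\rceil}$ shows that $N/((1-\delta)k)$ is feasible. Suppose instead that $F_s<(1-\delta)k$ for some $s$. We show that few messages have this profile.

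Let $q_i=\pi_iW_s$ and $Q=q_1\times\dots\times q_{N_s}$. For a message $m$ with this profile, consider under $P_{m,s}$ the sum of independent terms
\[
Z=\sum_{i\le N_s}\log\frac{W_s(Y_i|x_i(m))}{q_i(Y_i)} .
\]
Its mean is exactly $F_s$, because $x(m)$ has empirical distribution $\pi_i$ on the interval containing $i$. Since $\pi_i(x_i(m))\ge1/N_s$, each term lies in $[\log w,\log N_s]$, where $w$ is the smallest positive transition probability in the family. The variance of $Z$ is thus $O(k^{3/2}\log^2k)=o(k^2)$. By Chebyshev's inequality, $Z>(1-\delta/2)k$ has probability at most $\delta/2$ for large $k$.

Let $D_m\subseteq\cY^{N_s}$ be the set of outputs on which the decoder stops by time $N_s$ and declares $m$. By \eqref{eq:timely} and the definition of $Z$,
\[
\frac\delta2\le P_{m,s}\big(D_m\cap\{Z\le(1-\delta/2)k\}\big)\le2^{(1-\delta/2)k}\,Q(D_m).
\]
The sets $D_m$ are disjoint, and $Q$ depends only on the profile and on $s$. Hence at most $(2/\delta)2^{(1-\delta/2)k}$ messages have this profile. Multiplying by the number of profiles gives at most $\delta2^k$ for large $k$.
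\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:average}]
Let $\pi$ witness the feasibility of $t$. Write $\bar\pi[a,b]$ for the average of $\pi$ over $[a,b]$, and take $\bar\pi[a,a]$ to be uniform. Put $J_s(a,b)=(b-a)I_s(\bar\pi[a,b])$. This is continuous in $b$, and by concavity
\begin{align}\label{eq:jensen}
J_s(a,b)\ge\int_a^bI_s(\pi(u))\,du .
\end{align}

We choose times $0=u_0\le u_1\le\dots\le u_n$ and states $s_1,\dots,s_n$ one step at a time. At step $i$, let $U$ be the set of states not yet chosen, and let $A_s=\sum_{j<i}J_s(u_{j-1},u_j)$. We maintain that $A_s\le1$ and $u_{i-1}\le t_s$ for all $s\in U$, which is clear for $i=1$. The continuous function
\[
f(u)=\max_{s\in U}\big(A_s+J_s(u_{i-1},u)\big),\qquad u\ge u_{i-1},
\]
is at most $1$ at $u_{i-1}$. By \eqref{eq:jensen} and feasibility, it is at least $1$ at $\min_{s\in U}t_s$. Let $u_i$ be the first point at which $f=1$, and let $s_i$ attain the maximum there. Then $u_i\le t_s$ for all $s\in U$, and both conditions persist.

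Set $p_i=\bar\pi[u_{i-1},u_i]$. By construction,
\[
A_s+(u_i-u_{i-1})I_s(p_i)\le1\quad\text{for }s\in U,\qquad\text{with equality for }s=s_i .
\]
If $u_i=u_{i-1}$, then $p_i$ is uniform and every $I_s(p_i)$ is positive. Otherwise $A_s<1$ for all $s\in U$, which forces $I_{s_i}(p_i)>0$. In both cases
\[
u_i-u_{i-1}=\frac{1-A_{s_i}}{I_{s_i}(p_i)}=\min_{s\in U}\frac{1-A_s}{I_s(p_i)} .
\]
Since $A_s=\sum_{j<i}(u_j-u_{j-1})I_s(p_j)$, this is the recursion \eqref{eq:rec} with a greedy order. Hence $T_i=u_i\le t_{s_i}$ for every $i$.
\end{IEEEproof}

\section{Conclusions}
In any reliable rateless code, almost every message obeys the bound \eqref{eq:key} for some pair $(\bp,\bs)$ of its own, and any assignment of finitely many such pairs to the messages can be realized. The competitive capacity therefore depends on how the decoding times of different messages are combined. Taking the worst message gives the formula of Langberg and Sabag. Averaging over the messages gives its convexified version, which can be strictly larger.

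\appendices

\section{The maxima are attained}
\label{app:max}
Let $K$ be the largest value of $1/I_s(p)$ over $s\in\cS$, with $p$ uniform. Consider all triples $(\bp,\bs,\Delta)$ with $\Delta\in[0,K]^n$ that satisfy \eqref{eq:unit}, whether or not they satisfy \eqref{eq:rec}. Their vectors $t_{s_i}=\Delta_1+\dots+\Delta_i$ form a compact set $\cK\subset(0,\infty)^{\cS}$.

Each vector of $\cK$ is feasible, so it dominates a vector of $\cT$ by Lemma~\ref{lem:average}. Conversely, each vector of $\cT$ dominates one of $\cK$: if some increment exceeds $K$, replace the first such increment by $K$, make its distribution uniform, and set all later increments to zero. The same relations then hold between $\conv\cT$ and the compact set $\conv\cK$. Hence every continuous nonincreasing function on $(0,\infty)^{\cS}$, in particular $g$, attains its supremum on $\cT$ and on $\conv\cT$.

\section{Deadlines and regret}
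\label{app:variants}
\textbf{Deadlines:} In the spirit of \cite{SF,Shulman}, let the decoding time in state $s$ be the least $N_s$ such that $\Pr(\tau>N_s)\le\epsilon_k$ for a uniform message. The competitive ratio then tends to $\Phi$. As before, it suffices to consider the score $g(N/k)$. Achievability is Theorem~\ref{th:ach} with $r=1$. For the converse we may assume $\max_sN_s\le Bk$, and we take $N_s(m)=N_s$. In each state, an error or a missed deadline has probability at most $2\epsilon_k$, so \eqref{eq:timely} holds for all but a vanishing fraction of the messages. Lemmas~\ref{lem:strong} and~\ref{lem:average} give $N\ge(1-\delta)k\,t$ for some $t\in\cT$.

\textbf{Regret:} The regret of a code is $\max_s(k/\tau_s^{\bullet*}-k/\tau_s^\bullet)$. For admissible errors this equals $\rho(\tau^\bullet/k)+o(1)$, where $\rho(t)=\max_s(C_s-1/t_s)$. The optimal regret tends to $\min_{\cT}\rho$ under the worst-message criterion, which is the formula of \cite[Theorem~3]{LS} by Lemma~\ref{lem:average}. Under the average criterion it tends to $\min_{\conv\cT}\rho$.

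Achievability is again Theorem~\ref{th:ach}. For the converse, apply Theorem~\ref{th:con} to the subfamily $\cS'=\{s:\tau_s^{\av}\le Bk\}$, if it is nonempty. Extend the resulting vector to a vector $t$ of $\cT$, respectively $\conv\cT$, by appending uniform phases for the other states. For $s\in\cS'$ we have $k/\tau_s^\bullet\le1/t_s+O(\delta)$, because $1/t_s\le C_s$. For $s\notin\cS'$ we have $k/\tau_s^\bullet\le1/B$. Thus $\rho(\tau^\bullet/k)\ge\rho(t)-O(\delta)-1/B$, and we let $\delta\to0$ and $B\to\infty$.

\end{document}
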